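\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]
{\vskip 2mm \noindent{\bf Proof#1. }}{\hfill$\Box$ \vskip 2mm}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\jac}{Jac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Dimension-free fatness for cubulations \\ of Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

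\begin{abstract}
We prove that there is an absolute constant $c>0$ such that every closed Riemannian manifold, of any dimension $n$, can be cut for every small $\ep$ into smooth cubes, meeting face to face, which are $\ep$-Lipschitz images of the unit cube with Jacobian at least $(c\ep)^n$. This is optimal up to the value of $c$. It follows that every closed $n$-dimensional submanifold of a Euclidean space has arbitrarily fine inscribed triangulations whose simplices satisfy $\vol^{1/n}\geq cn^{-3/2}\diam$. Up to an absolute factor, this is the quality of the Coxeter triangulations of flat space. It also follows that every closed smooth $n$-manifold has a cubulation with at most $C^n$ cubes at each vertex. For stably parallelizable manifolds, $c$ can be replaced by $1-O(\log n/n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Smooth manifolds can be triangulated, as was shown by Cairns~\cite{Cairns} and Whitehead~\cite{Whitehead}. Whitney~\cite{Whitney} added that the simplices can be kept away from degenerate ones, by an amount which depends only on the dimensions involved. Such fat triangulations are used in integration theory, in the approximation of curvature~\cite{CMS} and in mesh generation. This paper is about the dependence of the fatness on the dimension. All manifolds are of class $C^\infty$.

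\subsection{Submanifolds of Euclidean space}

We start with the most concrete case. The \emph{fatness} of a Euclidean $n$-simplex $\sigma$, called fullness in~\cite{Whitney}, is
$$\Theta(\sigma)=\frac{\vol(\sigma)}{\diam(\sigma)^n}.$$
Its $n$-th root is a ratio of two lengths, and is the quantity to be compared across dimensions. For the regular simplex, $\Theta^{1/n}$ is of order $1/n$. The simplices of the barycentric subdivision of the cubical tiling of $\R^n$ have fatness
$$\Theta_n=\frac{1}{n!\,n^{n/2}},\qquad\text{so that}\qquad \Theta_n^{1/n}\asymp n^{-3/2}.$$
This subdivision is a Coxeter triangulation. Choudhary, Kachanovich and Wintraecken~\cite{CKW} showed that the same loss of order $1/\sqrt n$ with respect to the regular simplex occurs for all Coxeter triangulations.

For curved manifolds, the published guarantees are much weaker. The Delaunay construction of Boissonnat, Dyer and Ghosh~\cite{BDG} and the quantified version of Whitney's method due to Boissonnat, Kachanovich and Wintraecken~\cite{BKW} give lower bounds for $\Theta^{1/n}$ of the form $2^{-p}$, where $p$ is a polynomial in the dimensions. Both constructions move each vertex away from a number of degenerate positions which is at least exponential. This leaves open the true order of the constant in Whitney's theorem, and in particular whether a curved manifold can be triangulated with the fatness of a Coxeter triangulation. Our first result says that it can, up to an absolute factor in $\Theta^{1/n}$.

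\begin{theorem}\label{thm:simplices}
There is an absolute constant $c>0$ with the following property. Let $M\subset\R^m$ be a closed submanifold of dimension $n\geq 1$ and of any codimension. Then there are Euclidean simplicial complexes of arbitrarily small mesh, with vertices on $M$, which are mapped homeomorphically onto $M$ by the nearest point projection, and all of whose $n$-simplices satisfy
$$\Theta(\sigma)^{1/n}\geq c\,\Theta_n^{1/n}\geq c\,n^{-3/2}.$$
\end{theorem}

Table~\ref{tab} gathers these estimates.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Simplices & $\Theta^{1/n}$\\ \hline
Regular simplex & $\asymp n^{-1}$\\
Coxeter triangulations of $\R^n$, \cite{CKW} & $\asymp n^{-3/2}$\\
Manifolds, \cite{BDG,BKW} & $\geq 2^{-\mathrm{poly}}$\\
Manifolds, Theorem~\ref{thm:simplices} & $\geq c\,n^{-3/2}$\\ \hline
\end{tabular}
\caption{Fatness in high dimension.}\label{tab}
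\end{table}

\subsection{The general Riemannian setting}

The power of $n$ in Theorem~\ref{thm:simplices} comes only from cutting a cube into simplices. It disappears if one works with cubes.

A \emph{cube complex} $\cC$ of dimension $n$ is a finite union of copies of $[0,1]^n$, called its cubes, glued by isometries of faces, so that two cubes are disjoint or meet along one common face. A \emph{cubulation} of a closed $n$-manifold $M$ is a homeomorphism $\kappa:\cC\to M$ whose restriction $\kappa_\sigma:[0,1]^n\to M$ to each cube $\sigma$ is a smooth embedding. We write $\|\cdot\|$ for the operator norm and $\jac$ for the absolute value of the Jacobian determinant. Our main result is the following.

\begin{theorem}\label{thm:cubes}
There is an absolute constant $c>0$ such that every closed Riemannian manifold $(M,g)$ of dimension $n\geq1$ has, for every small enough $\ep>0$, a cubulation which satisfies, at each point of each cube,
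$$\|d\kappa_\sigma\|\leq\ep\qquad\text{and}\qquad \jac\kappa_\sigma\geq(c\,\ep)^n.$$
\end{theorem}

The first inequality forces $\jac\kappa_\sigma\leq\ep^n$, so only the value of $c$ can be improved.

Cooper and Thurston~\cite{CT} showed that a short list of vertex links suffices to build all closed orientable $3$-manifolds. In each dimension, the existence of a finite list for smooth manifolds follows from that of fat triangulations; see also~\cite{Bowditch}. Theorem~\ref{thm:cubes} bounds the size of the links by a fixed power of their size $2^n$ in the standard tiling.

\begin{corollary}\label{cor:degree}
There is an absolute constant $C$ such that every closed smooth $n$-manifold has a cubulation in which each vertex belongs to at most $C^n$ cubes.
\end{corollary}

In our proof, the exponential factor $c^n$ comes only from the tangent bundle. The metric costs a power of $n$ in the Jacobian, as the next result shows. It applies for instance to every metric on a sphere or on a torus.

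\begin{theorem}\label{thm:parallel}
If $M$ is stably parallelizable, then Theorem~\ref{thm:cubes} holds with
$$\jac\kappa_\sigma\geq c\,n^{-3/2}\,\ep^n.$$
\end{theorem}

We stress three limits of these statements. They give no estimate on how small $\ep$ has to be. They control the geometric mean of the singular values of $d\kappa_\sigma$ by an absolute constant, but not the smallest one. Finally, we claim optimality only for cubes, and not for the exponent $3/2$ in Theorem~\ref{thm:simplices}.\\

\noindent{\bf Open questions.} Can $c$ be replaced by $1-o(1)$ for all manifolds, or do characteristic classes prevent this, for instance on $(\mathbb{C}P^2)^{k}$? Can the cubes be made bi-Lipschitz to a Euclidean cube with an absolute constant?\\

\noindent{\bf Idea of the proofs.} A hypersurface in a cubical grid can be approximated by a staircase, which projects onto it along a quantitatively transverse vector field. This projection distorts essentially one direction, so it costs only a power of the dimension in the Jacobian (Lemma~\ref{lem:projection}). With the Nash--Kuiper theorem, this proves Theorem~\ref{thm:parallel}.

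In general we first forget the metric. If each new level set is made to cross the existing faces like a product, then the losses of successive staircases occur in independent groups of coordinates. Their total is then exponential in the dimension of what is left, whatever the number of equations (Proposition~\ref{prop:slice}). So it is enough to treat $M\times\R^j$ for some $j$, which may be huge. This is a problem about the stable tangent bundle. By a theorem of Becker it reduces to plane bundles, for which we give an explicit model (Proposition~\ref{prop:plane}). The metric is restored at the end, by Kuiper's corrugations and one more staircase.

\section{Preliminaries}

\subsection{Families of bases}

Let $\cB$ be a finite family of bases of a real vector space $V$ of dimension $k$. We view each basis as an isomorphism $A:\R^k\to V$. The order and the signs of its vectors will play no role. Define
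$$J(\cB)=\sup\ \min_{A\in\cB}|\det A|,$$
where the supremum is over the Euclidean structures on $V$ for which $\|A\|\leq1$ for all $A\in\cB$. We have $J=1$ if $\cB$ has one element, and we set $J=1$ if $k=0$. The number $J$ is invariant under linear isomorphisms of $V$.

\begin{lemma}\label{lem:bases}
\begin{enumerate}
\item Passing to a subfamily does not decrease $J$.
\item Assume that a vector $e$ belongs to all the bases. Then $J$ does not decrease if we pass to $V/\R e$, nor if we replace $e$ by $\lambda e$ with $\lambda\geq1$.
\item The family of the $A\oplus A'$, for $A\in\cB$ and $A'\in\cB'$, has $J\geq J(\cB)J(\cB')$.
\item If each $A$ is replaced by $A(I+E_A)$ with $\|E_A\|\leq\eta<1$, then $J$ is multiplied by at least $\big(\frac{1-\eta}{1+\eta}\big)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the second assertion needs an argument. Fix an admissible Euclidean structure. In the decomposition $V=\R e\oplus e^\perp$ we have
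$$A=\begin{pmatrix}t&s\\0&A'\end{pmatrix},\qquad |t|\leq1,\quad\|A'\|\leq1.$$
Hence $|\det A'|\geq|\det A|$, which settles the quotient. Now replace $e$ by $\lambda e$, and divide the lengths in $\R e$ by $\lambda$. The effect on the matrix is to replace $s$ by $s/\lambda$. The determinant is unchanged. The new matrix is a convex combination of $A$ and $t\oplus A'$, so its norm is at most $1$.
\end{proof}

\subsection{Cubical structures}\label{sec:structures}

Let $X$ be an $N$-manifold, possibly open. A \emph{cubulation in $X$} is a topological embedding of an $N$-dimensional cube complex which is a smooth embedding on each cube. It \emph{covers} a set if this set lies in the interior of its image.

We also need a local notion. A \emph{cubical structure} on $X$ is an atlas of homeomorphisms from open subsets of cube complexes to open subsets of $X$. We ask that they be smooth embeddings on each piece of cube, and that the changes of charts be given locally, on each cube, by symmetries of $[0,1]^N$. Cut all the pieces of cubes along the hyperplanes $x_i\in\frac1L\Z$. For large $L$, the small cubes near a given compact set lie in charts and do not depend on the chart. They form a cubulation which covers this set.

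Consider a cubulation or a cubical structure, and let $x$ be a point of an open face $\tau$. Each cube through $x$ gives a basis of $T_xX$, made of its coordinate vectors. The coordinate vectors of $\tau$ are common to all these bases. For any set $O$ of coordinate vectors of $\tau$, let $\cB(x,O)$ be the resulting family of bases of $T_xX/\langle O\rangle$. We say that the cubulation, or the structure, is \emph{$(a,c)$-regular} if for all such $x$ and $O$,
\begin{equation}\label{eq:regular}
J(\cB(x,O))\geq a\,c^{k},\qquad\text{where } k=N-|O|.
\end{equation}
This property is preserved by the subdivision above. By Lemma~\ref{lem:bases}, the product of an $(a,c)$-regular structure and an $(a',c)$-regular one is $(aa',c)$-regular.

\subsection{Staircases}

A continuous function $F$ on a cube complex is \emph{collared} if it is smooth on each cube and does not depend on $x_i$ near the facets $x_i=0$ and $x_i=1$. Its Euclidean gradient is then tangent to the faces, and two cubes give the same gradient on their common face.

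In this paragraph $F$ is a collared function on a complex of dimension $N$, with $\nabla F\neq0$ on $D=F^{-1}(0)$. We put $\nu=\nabla F/|\nabla F|$ and $h=1/L$, where $L$ is a large integer. The error terms refer to $h\to0$ and may depend on $F$. The staircase of the next lemma is the boundary of a cubical regular neighbourhood.

\begin{lemma}\label{lem:staircase}
For small $h$, there are a union $W$ of cubes of the subdivision of side $h/3$, with frontier $\Sigma$, and a vector field $w$, with the following properties.
\begin{enumerate}
\item $W$ lies between two sublevel sets $\{F\leq\pm O(h)\}$, and each point of $\Sigma$ is at distance at most $\frac23\sqrt N h$ from $D$.
\item Near $x\in\Sigma$, the set $W$ is a union of orthants in the coordinates normal to the cubes of $\Sigma$ through $x$. Each of these coordinates has a single outward direction, and the indicator function of $W$ is non-increasing in that direction.
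\item On a cube of $\Sigma$ with outward normal $se_i$, where $s=\pm1$, we have $s\,\partial_iF\geq-O(h)$ and $w_i=s$. Moreover $\partial_iF$ is non-zero at some point at distance $O(h)$.
\item The field $w$ is smooth on each cube, tangent to the faces and the same from all sides of a face. It satisfies
$$|w_i|\leq1,\qquad w_i\,\partial_iF\geq-2\sqrt h,\qquad\|Dw\|\leq C_0/h,$$
where $C_0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
To a number $y\notin h(\Z\pm\frac13)$ we attach a face of the grid $h\Z$. It is the nearest vertex if this vertex is at distance less than $h/3$, and the edge containing $y$ otherwise. Taking products, we attach a face $\phi(y)$ of the grid of side $h$ to almost every point $y$ of the complex. Let $W$ be the closure of the set of those $y$ such that $F<0$ at all the vertices of $\phi(y)$.

When $y_i$ crosses $h(m+\frac s3)$ in the direction $se_i$, the face $\phi(y)$ grows. This proves (2). If we leave $W$ at such a crossing, the larger face has an edge $[p,p+hse_i]$ with
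$$F(p)<0\leq F(p+hse_i).$$
The coordinates of the points of this edge differ from those of $y$ by at most $2h/3$. This gives the second half of (1) and the assertions on $\partial_iF$ in (3). The first half of (1) is clear.

Fix a smooth odd $1$-periodic function $\beta$ with $|\beta|\leq1$ and $\beta(1/3)=1$. Fix also a smooth $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Put
$$w_i(y)=\beta(y_i/h)\,\chi\Big(\beta(y_i/h)\,\frac{\partial_iF(y)}{\sqrt h}\Big).$$
This formula commutes with the symmetries of the cube, and $w_i=0$ when $y_i\in h\Z$. Since $z\chi'(z)$ is bounded, $Dw$ is the sum of a diagonal matrix with entries bounded by an absolute multiple of $1/h$, and of a matrix of size $O(h^{-1/2})$. The remaining assertions follow from the formula.
\end{proof}

\begin{lemma}\label{lem:projection}
There is an absolute constant $c_1>0$ such that, for small $h$, there is a homeomorphism $\pi:\Sigma\to D$ which is a smooth embedding on each cube of $\Sigma$ and satisfies
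$$\|d\pi\|\leq1+\frac1N,\qquad\jac\pi\geq c_1N^{-3/2}.$$
\end{lemma}

\begin{proof}
Put $\delta=N^{-3/2}/(8C_0+8)$ and $v=\nu+\delta w$. Near $D$ we have
$$\langle v,\nu\rangle\geq1-o(1),\qquad|v|\leq1+\frac1{4N}.$$
On a cube of $\Sigma$ with outward normal $se_i$, we have $\langle v,se_i\rangle\geq\delta-o(1)>0$. The flow $\Phi_t$ of $v$ preserves the faces and increases $F$. By Lemma~\ref{lem:staircase}(2), a trajectory which meets $\Sigma$ passes at once from the interior of $W$ to its exterior. Hence each trajectory near $D$ meets $\Sigma$ exactly once, and $D$ exactly once. This defines a homeomorphism $\pi(y)=\Phi_{t(y)}(y)$, with $|t(y)|\leq\sqrt Nh$.

For such times $|t|\,\|Dv\|\leq C_0\delta\sqrt N+o(1)\leq\frac1{4N}$. Therefore
$$\|D\Phi_t\|\leq e^{1/(4N)},\qquad\det D\Phi_t\geq e^{-1/4}.$$
The differential of $\pi$ is $D\Phi_t$ followed by the projection onto $\nu^\perp$ along $v$. This projection has norm $|v|/\langle v,\nu\rangle$, which gives the bound on $\|d\pi\|$. Since $D\Phi_t$ sends $v(y)$ to $v(\pi(y))$, we get
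$$\jac\pi(y)=\det D\Phi_t(y)\ \frac{\langle v(y),se_i\rangle}{\langle v,\nu\rangle(\pi(y))}\geq\frac\delta2.$$
\end{proof}

Both constructions take place at scale $h$. They apply unchanged to an immersed hypersurface with a unit normal field: one pulls the grid back to a tubular neighbourhood, and takes for $F$ the normal coordinate.

\subsection{Level sets}

The next proposition loses an arbitrarily small factor, so it can be used any number of times.

\begin{proposition}\label{prop:slice}
Let $c\leq1/3$, and let $\kappa$ be an $(a,c)$-regular cubulation in $X$. Let $f:X\to\R$ be smooth, and assume that $0$ is a regular value of $f$ and of its restriction to each face. Let $K\subset f^{-1}(0)$ be a compact set covered by $\kappa$. Then, for every $a'<a$, there is an $(a',c)$-regular cubulation in $f^{-1}(0)$ which covers $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: collars.} A map $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1-s)=1-\varphi(s)$ acts on the complex, coordinate by coordinate. Choose such a map which is smooth, vanishes on $[0,\frac13]$ and has $\varphi'>0$ on $(\frac13,\frac23)$. The function $F=f\circ\kappa\circ\varphi$ is collared. The coordinates of $x$ which lie in $(\frac13,\frac23)$ are those of the open face containing $\varphi(x)$. So the hypothesis on $f$ gives $\nabla F\neq0$ on $F^{-1}(0)$.

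For $\eta>0$, let $\psi$ be the diffeomorphism of $[0,1]$ whose derivative is a positive multiple of
$$\varphi'(s)+\eta\,s(1-s)+\eta^2.$$
Then $\psi\to\varphi$ in $C^1$ as $\eta\to0$, and
\begin{equation}\label{eq:psi}
\psi'\geq\psi'(0)\ \text{ on }[0,1],\qquad \psi'(0)/\psi'=O(\eta)\ \text{ on }[\tfrac14,\tfrac34].
\end{equation}
The cubulation $\kappa_\eta=\kappa\circ\psi$ has the same image as $\kappa$, and $f\circ\kappa_\eta\to F$ in $C^1$ on each cube.

\emph{Step 2: the new cubulation.} Let $\Sigma$ and $w$ be given by Lemma~\ref{lem:staircase} for $F$. Fix a smooth symmetric $b:[0,1]\to[0,1]$, supported in $(\frac14,\frac34)$ and equal to $1$ on $[\frac3{10},\frac7{10}]$. On a small fixed slab $\{|F|\leq\rho\}$, put
$$v_i=\nu_i+b(x_i)\,w_i.$$
For small $h$ and $\eta$, this field is uniformly bounded, and the derivatives of $F$ and of $f\circ\kappa_\eta$ along it are uniformly positive. By Lemma~\ref{lem:staircase}(3), $b(x_i)=1$ on the cubes of $\Sigma$ normal to $e_i$. So the outward component of $v$ on these cubes is at least $1-O(h)$.

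We fix $h$ small, then $\eta$ small. The field $d\kappa_\eta(v)$ is continuous, because $v$ is tangent to the faces. Let $\tilde v$ be a smooth field on $X$ which is uniformly very close to it. Along the trajectories of $\tilde v$ in the slab, $F$ and $f$ still increase. These trajectories still cross $\kappa_\eta(\Sigma)$ strictly outwards. Indeed, near a point of $\Sigma$, the set $W$ involves only coordinates which are common to all the cubes through that point.

Near $K$, the hypersurfaces $\kappa_\eta(\Sigma)$ and $f^{-1}(0)$ are joined by trajectories of length $O(h+\eta)$, which stay in the image of $\kappa$. Projection along $\tilde v$ therefore embeds the cubes of $\kappa_\eta(\Sigma)$ close to $K$ in $f^{-1}(0)$, and their images form a cubulation which covers $K$.

\emph{Step 3: regularity.} Let $x\in\Sigma$, and let $O$ be a set of coordinate vectors of the open face of $\Sigma$ through $x$. The differential of the projection identifies the tangent space of $f^{-1}(0)$ with $TX/\R\tilde v$. Thus the family to be estimated consists of the coordinate vectors of the cubes of $\kappa_\eta(\Sigma)$ through $x$, modulo $O$ and $\tilde v$. By Lemma~\ref{lem:bases}(4), we may replace $\tilde v$ by $v$ at the cost of a factor as close to $1$ as we wish.

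Let $\tau$ be the open face of the original complex which contains $x$. Among the coordinates not in $O$, call \emph{inner} those with $x_i\in(\frac14,\frac34)$, and \emph{outer} the others. Say that there are $k_1$ outer and $k_2+1$ inner coordinates, so that our family has dimension $k_1+k_2$. Modulo $O$, the inner vectors span a space $V$ which is common to all the cubes containing $\tau$, and $v\in V$. A basis of our family is obtained by choosing a cube $\sigma\supset\tau$ and deleting one inner vector $e_i$, normal to a cube of $\Sigma$ through $x$.

Declare the inner vectors orthonormal, and identify $V/\R v$ with $v^\perp$. The remaining inner vectors form a basis of $V/\R v$ of norm at most $1$ and of determinant
$$\frac{|v_i|}{|v|_V}\geq\frac{1-O(h)}{1+\sqrt{k_2+1}}.$$
This is at least $3^{-k_2}$ when $k_2\geq1$. Hence the inner family has $J\geq c^{k_2}$ in all cases.

Modulo $O$ and $V$, the outer vectors are those of $\kappa$ at $\psi(x)$, multiplied by the numbers $\psi'(x_i)$. The vectors transverse to $\tau$ are all multiplied by $\psi'(0)$. The others are common to all the cubes, and by~(\ref{eq:psi}) they are multiplied by at least as much. By~(\ref{eq:regular}) and Lemma~\ref{lem:bases}(2), the outer family has $J\geq a\,c^{k_1}$.

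It remains to separate the two blocks. Take as a complement of $V$ the span of the outer vectors of one cube containing $\tau$. The changes of basis between the cubes of $\kappa$ are bounded. So, by~(\ref{eq:psi}), the outer vectors of $\kappa_\eta$ in any other cube have components $O(\eta)$ along the inner vectors of $\kappa_\eta$. Our bases are therefore block diagonal, up to a factor $I+O(\eta)$ which is uniform in $x$. Lemma~\ref{lem:bases}(3) and (4) give
$$J\geq(1-O(\eta))\,a\,c^{k_1+k_2},$$
as required.
\end{proof}

\section{Proofs of the theorems}

The topological part of the argument is the following statement, in which no metric appears. It is proved in Section~\ref{sec:topology}.

\begin{theorem}\label{thm:regular}
There is an absolute constant $c_2>0$ such that every closed smooth manifold of dimension $n\geq1$ has a $(c_2^n,c_2)$-regular cubulation.
\end{theorem}

\subsection{Adapted metrics}

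An \emph{adapted metric} $\gamma$ on a cube complex is a continuous Riemannian metric on each cube, subject to the following condition. At a point of an open face $\tau$ of a cube $\sigma$,
$$\gamma=\gamma_\tau\oplus|dz|^2,$$
where $z$ denotes the coordinates of $\sigma$ transverse to $\tau$, and where the metric $\gamma_\tau$ on $\tau$ does not depend on $\sigma$. Adapted metrics can be glued by partitions of unity.

\begin{proposition}\label{prop:adapted}
Assume that a closed Riemannian $n$-manifold $(M,g)$ has an $(a,c)$-regular cubulation $\cC\to M$ with $c\leq1$, and let $0<j<ac^n$. Then there are a cubulation $\kappa:\cC\to M$ and an adapted metric $\gamma$ such that, with respect to $\gamma$ and $g$,
\begin{equation}\label{eq:good}
\|d\kappa_\sigma\|<1,\qquad\jac\kappa_\sigma>j
\end{equation}
at every point of every cube.
\end{proposition}

\begin{proof}
We first note that a continuous family of maps $\cC\to M$ which are immersions on each cube, and which starts at a cubulation, consists of cubulations. Indeed, these maps are finite-to-one and preserve local orientations on all the cubes. So they have positive local degree at every point, and their total degree is one.

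We obtain~(\ref{eq:good}) near the $m$-skeleton, by induction on $m$. Along the way we keep the following property, which holds at the start:

\smallskip
$(*)$ \emph{at each point of each open face $\tau$, the family of bases of $TM/T\tau$ has $J>j$.}
\smallskip

More precisely, we keep a slightly stronger statement. At the start, the family of full bases of $TM$ has $J\geq ac^n>j$ at each point. We shall check that this inequality $J>j$ persists. It implies $(*)$ by Lemma~\ref{lem:bases}(2).

Assume that $\gamma$ is defined and that~(\ref{eq:good}) holds near the $(m-1)$-skeleton. Let $\tau$ be an open $m$-face, and extend $\gamma_\tau$ arbitrarily to all of $\tau$. We work over a compact subset of $\tau$ whose interior contains all the points where~(\ref{eq:good}) is not yet known. In the $g$-orthogonal splitting $TM=T\tau\oplus T\tau^\perp$, write
$$d\kappa_\sigma=\begin{pmatrix}T&S_\sigma\\0&R_\sigma\end{pmatrix}.$$
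Consider the Euclidean structures on $T\tau^\perp$ for which all the $R_\sigma$ have norm less than $1$ and determinant larger than $j$. They form an open set, which is non-empty by $(*)$. It is convex, since the determinant is log-concave on positive forms. A partition of unity thus gives a smooth field $B$ of positive symmetric operators with
$$\|BR_\sigma\|<1,\qquad|\det BR_\sigma|>j.$$
For a small $\eta>0$, perform in turn the following three deformations.
\begin{enumerate}
\item Shrink $S_\sigma$ linearly to $0$.
\item Move $\gamma_\tau$ linearly to $(1+\eta)T^*T$.
\item Replace $R_\sigma$ by $((1-t)I+tB^2)^{1/2}R_\sigma$, for $t$ going from $0$ to $1$.
\end{enumerate}
At the end,~(\ref{eq:good}) holds. If it holds at the beginning, it holds throughout. For the first deformation, this follows from the convexity of the norm. After it, $\|T\|<1$ implies $|\det R_\sigma|>j$. The second deformation decreases $\gamma_\tau$, so it increases the Jacobian, and it keeps $\|T\|<1$. For the third, we use the same convexity as above.

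Denote by $A_\sigma(y,t)$, for $y\in\tau$ and $t\in[0,1]$, the columns transverse to $\tau$ along this path, parametrized smoothly. A column shared by two cubes undergoes the same deformation in both. Choose a smooth function $t(y)$ on $\tau$ which vanishes near $\partial\tau$, and equals $1$ outside a compact part of the region where~(\ref{eq:good}) was known. In a chart of $M$ around $\kappa(\tau)$, replace $\kappa_\sigma$ by
$$\kappa_\sigma(y,z)+\Big(A_\sigma\big(y,\,t(y)\chi(|z|)\big)-A_\sigma(y,0)\Big)z.$$
Here $\chi$ has values in $[0,1]$, equals $1$ near $0$, has small support, and $\sup|s\chi'(s)|$ is small. This is the logarithmic cut-off of Gromov's local flexibility lemma, see~\cite{BH}. The new maps agree on common faces. Their differentials are as close as we wish to the invertible matrices of the path, at the time $t(y)\chi(|z|)$. Scaling $t(y)$ down to $0$ shows that we still have a cubulation.

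Let us check that the full families still have $J>j$. The third deformation acts on all the bases by one linear map, and the second does not affect them. For the first, the Euclidean structure which realizes $J>j$ may have a different orthogonal complement of $T\tau$, say the graph of a map $\ell:T\tau^\perp\to T\tau$. The linear map $(p,q)\mapsto(p+(1-t)\ell q,\,q)$ turns the block $tS_\sigma$ into $tS_\sigma+(1-t)\ell R_\sigma$. For that Euclidean structure, this is the basis whose off-diagonal block has been multiplied by $t$, so its norm is at most $1$ and its determinant is unchanged. Hence $J$ does not decrease along the path. By Lemma~\ref{lem:bases}(1) and (4), the inequality $J>j$ persists near $\tau$.

Finally, move $\gamma_\tau(y)$ to its value at time $t(y)$, extend it near $\tau$ as $\gamma_\tau(y)\oplus|dz|^2$, and glue it to the former metric near $\partial\tau$. Doing this for all the $m$-faces, we obtain~(\ref{eq:good}) on the $m$-skeleton, hence near it.
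\end{proof}

\subsection{Corrugations}

For $b>0$, let $b\,\cC$ be the complex $\cC$ with cubes of side $b$. A map $u:\cC\to b\,\cC\times\R$ is a \emph{collared immersion} if it satisfies two conditions. First, it sends each open face $\tau$ into $b\tau\times\R$ and is a smooth immersion on each cube. Second, near a facet $x_i\in\{0,1\}$, the difference $u_i-x_i$ is constant and the other components of $u$ do not depend on $x_i$. We write $u^*e$ for the induced metric.

\begin{lemma}\label{lem:kuiper}
Every adapted metric $\gamma$ is a uniform limit of metrics $u^*e$, where $u$ is a collared immersion with a continuous unit normal field.
\end{lemma}

\begin{proof}
We run the construction of Nash and Kuiper~\cite{Nash,Kuiper}, and check that it respects the collars. Fix $\eta>0$. Let $\psi:[0,1]\to[0,b]$ be a symmetric diffeomorphism with $\psi'\leq1$, with $\psi'=1$ near the endpoints, and with $\psi'$ very small outside a very small neighbourhood of them. The map
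$$u_0(x)=(\psi(x_1),\dots,\psi(x_n),0)$$
is a collared immersion. As $\gamma$ is continuous and adapted, the form $(1+\eta)\gamma-u_0^*e$ is positive definite.

At a point of an open face $\tau$, this form is the sum of $\eta|dz|^2$ and of squares of linear forms in the coordinates of $\tau$. Take a fine partition of unity by squares of collared functions. It gives a finite sum
$$u_0^*e+\sum_p a_p^2\,d\ell_p^2=\gamma+O(\eta),$$
where $a_p$ is collared, and $\ell_p$ is a non-zero linear function of coordinates which stay away from $0$ and $1$ on the support of $a_p$.

We add the terms one at a time. Let $u$ be the current immersion, $\nu$ its unit normal, and $a^2d\ell^2$ the next term. There is a smooth map $\Gamma=(\Gamma_1,\Gamma_2):\R^2\to\R^2$, periodic in its second variable, such that
$$\Gamma(0,t)=0,\qquad(1+\partial_t\Gamma_1)^2+(\partial_t\Gamma_2)^2=1+s^2$$
for $|s|$ small, see~\cite{Kuiper,CDS}. We take gradients for $u^*e$ and put $s=a|\nabla\ell|$. After splitting the term into many equal ones, we may assume that $s$ is small. Set
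$$u_\lambda=u+\frac1\lambda\left(\Gamma_1(s,\lambda\ell)\,\frac{du(\nabla\ell)}{|\nabla\ell|^2}+\Gamma_2(s,\lambda\ell)\,\frac{\nu}{|\nabla\ell|}\right).$$
Differentiation gives $u_\lambda^*e=u^*e+a^2d\ell^2+O(1/\lambda)$.

Near a facet $x_i\in\{0,1\}$, the correction does not depend on $x_i$ and has no $i$-th component. On a face, it is given by the same formula applied within that face. It is also uniformly small. So $u_\lambda$ is a collared immersion for large $\lambda$. Its normal field is obtained from $\nu$ by continuity, letting the amplitude grow from $0$ to $a$.
\end{proof}

\subsection{Cubulations}

\begin{proof}[ of Theorem~\ref{thm:cubes}]
Apply Theorem~\ref{thm:regular}, then Proposition~\ref{prop:adapted} with $j=c_2^{2n}/2$. By Lemma~\ref{lem:kuiper} and compactness,~(\ref{eq:good}) remains true with $u^*e$ in place of $\gamma$, for some collared immersion $u$ with unit normal $\nu$.

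The map $(x,t)\mapsto u(x)+t\nu(x)$, for small $t$, is a tubular neighbourhood of $u$ in $b\,\cC\times\R$, and the function $t$ is collared on it. We apply Lemma~\ref{lem:projection} there, with $N=n+1$ and $h=b/L$. We get a complex $\Sigma$ with cubes of side $h/3$, and a cubulation $\kappa\circ\pi:\Sigma\to M$ such that
$$\|d(\kappa\circ\pi)\|\leq1+\frac1N,\qquad\jac(\kappa\circ\pi)\geq c_1N^{-3/2}j.$$
Given a small $\ep$, let $L$ be the least integer for which $(1+\frac1N)\frac h3\leq\ep$. Then $(h/3)^n\geq\ep^n/4$ if $\ep$ is small enough. Once they are parametrized by $[0,1]^n$, the cubes have differentials of norm at most $\ep$, and Jacobians at least
$$\tfrac18\,c_1\,(n+1)^{-3/2}\,c_2^{2n}\,\ep^n\geq(c\,\ep)^n$$
for an absolute constant $c>0$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm:parallel}]
By Hirsch's theorem~\cite{Hirsch}, a stably parallelizable $n$-manifold immerses in $\R^{n+1}$. After a homothety, the immersion is strictly short. The Nash--Kuiper theorem~\cite{Kuiper}, followed by a smoothing, gives smooth immersions whose induced metrics are arbitrarily close to $g$. They have a unit normal field since $M$ is orientable. We conclude as above, by Lemma~\ref{lem:projection} in the standard grid, and with $j=1/2$.
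\end{proof}

\begin{proof}[ of Corollary~\ref{cor:degree}]
Choose any metric and apply Theorem~\ref{thm:cubes}. At a vertex $x$, the differential of each cube sends an orthant of the unit ball into the ball of radius $\ep$ of $T_xM$. The images have disjoint interiors, and each of them fills a fraction at least $(c/2)^n$ of this ball. So there are at most $(2/c)^n$ of them.
\end{proof}

\subsection{Triangulations}

\begin{proof}[ of Theorem~\ref{thm:simplices}]
Fix a cubulation $\kappa$ given by Theorem~\ref{thm:cubes} for the induced metric. Cut each cube into $L^n$ equal cubes, and take the barycentric subdivision. All its $n$-simplices have fatness $\Theta_n$. Let $\kappa_L:\cC\to\R^m$ be the map which is affine on each simplex and agrees with $\kappa$ at the vertices.

The shape of the simplices is fixed, so $\kappa_L$ and its differential converge uniformly to $\kappa$ and its differential. The same holds for the composition of $\kappa_L$ with the nearest point projection. By the stability of piecewise smooth embeddings~\cite[Theorem 8.8]{Munkres}, this composition is a homeomorphism onto $M$ for large $L$. Moreover, $d\kappa_L$ has norm at most $(1+o(1))\ep$ and $n$-dimensional Jacobian at least $(1-o(1))(c\ep)^n$. Hence the image simplices have fatness at least $(c/2)^n\Theta_n$. Finally $\Theta_n^{1/n}\geq n^{-3/2}$, since $n!\leq n^n$.
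\end{proof}

\section{Proof of the existence of regular cubulations}\label{sec:topology}

This section is devoted to Theorem~\ref{thm:regular}. We write $Y^{(k)}$ for the $k$-skeleton of a complex $Y$.

\subsection{Plane bundles}

\begin{proposition}\label{prop:plane}
There is an absolute constant $c_0\in(0,\frac13]$ with the following property. Let $\xi$ be a real vector bundle of rank $2$ over a finite simplicial complex $Y$. Then there are a manifold $G$ with a cubical structure and a map $s:Y\to G$ such that
\begin{enumerate}
\item $s^*TG\cong\xi\oplus\R^d$ for some $d$;
\item for each $k$, the set $s(Y^{(k)})$ has a $(c_0^k,c_0)$-regular open neighbourhood $G_k$.
\end{enumerate}
\end{proposition}

We realize $Y$ inside an open cube $(0,1)^m$, and extend $\xi$ to a smooth Euclidean bundle on a neighbourhood of $Y$. The fibres of $\xi$ will be cut into sectors by rays which can be switched on and off.

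\begin{lemma}\label{lem:rays}
There are smooth unit sections $u_1,\dots,u_p$ of $\xi$, defined on open sets $U_1,\dots,U_p$ of $\R^m$, and a continuous map $t:Y\to(-1,1)^p$, such that the following holds for every $k$ and every $x\in Y^{(k)}$.
\begin{enumerate}
\item If $t_a(x)\geq0$, then $x\in U_a$. The corresponding vectors $u_a(x)$ make pairwise angles larger than $100^{-k-1}$.
\item The vectors $u_a(x)$ with $t_a(x)>0$ cut the unit circle into arcs shorter than $\pi/2$.
\item At most $k$ of the numbers $t_a(x)$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $Y$, consider the open star of its barycentre in the barycentric subdivision. The stars attached to simplices of equal dimension are disjoint, and $Y^{(k)}$ meets only those with $\dim\sigma\leq k$. Choose compact subsets $K_\sigma$ of these stars whose interiors cover $Y$.

Put $Q_j=100^{j+1}$. If $\dim\sigma=j$, trivialize $\xi$ near $K_\sigma$ and take $Q_j$ equally spaced unit sections there. We say that they have level $j$. For such a section $u_a$, let $O_a$ be the set of interior points $x$ of $K_\sigma$ where it makes an angle larger than $1/Q_j$ with every section of lower level whose compact set contains $x$. This set is open in $Y$. The sections with $x\in O_a$ are separated as required in (1).

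At a given point there are at most $Q_j/99$ sections of level less than $j$, and each excludes at most one section of level $j$. So the sections with $x\in O_a$ leave arcs of length at most $2\pi(\frac1{99}+\frac1{100})<\frac\pi2$. By compactness, this remains true for suitable compact sets $O_a'\subset O_a$. Choose $t_a$ positive on $O_a'$ and negative on $Y\setminus O_a$. If we take these functions piecewise linear on a subdivision of $Y$, with generic values at the vertices, then (3) holds as well.
\end{proof}

\begin{proof}[ of Proposition~\ref{prop:plane}]
\emph{Step 1: the structure.} For $(x,t)\in(0,1)^m\times(-1,1)^p$, put
$$P=\{a:t_a>0\},\qquad Z=\{a:t_a=0\}.$$
Let $\Omega$ be the open set where the $u_a(x)$, for $a\in P\cup Z$, are defined and distinct, and where those with $a\in P$ leave arcs shorter than $\pi/2$. The manifold $G$ will be a neighbourhood of the zero section in the pull-back of $\xi$ to $\Omega$, and $s(x)=(x,t(x),0)$. Assertion (1) is then clear.

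In $\R^p\times\xi_x$, consider the vectors $\pm e_a$ and $\rho_a=e_a+u_a(x)$. At $(x,t)\in\Omega$, choose two indices $b,b'\in P\cup Z$ such that one of the open arcs between $u_b$ and $u_{b'}$ contains no $u_a$ with $a\in P$. This arc is shorter than $\pi/2$. We form a cone with the generators $e_b,\rho_b,e_{b'},\rho_{b'}$, and one more generator for every other index $a$:
\begin{itemize}
\item $e_a$ if $t_a>0$, and $-e_a$ if $t_a<0$;
\item $\rho_a$ or $-e_a$, if $a\in Z$ and $u_a$ lies in the arc;
\item $e_a$ or $-e_a$, if $a\in Z$ and $u_a$ does not lie in the arc.
\end{itemize}
We claim that these cones are simplicial, meet along faces, and cover a neighbourhood of $(t,0)$. They all contain $(t,0)$ in the interior of the face generated by the $\pm e_a$ with $t_a\neq0$. So we may divide by the span of this face, and work in $\R^Z\times\xi_x$. There they are the normal cones at the vertices of the polytope
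$$\big\{(y,z)\in[-2,0]^Z\times\xi_x\ :\ y_a+\langle u_a,z\rangle\leq1\ \ (a\in Z),\quad\langle u_a,z\rangle\leq1\ \ (a\in P)\big\}.$$
Indeed, the last inequalities give $|z|\leq\sqrt2$, and $y_a$ ranges from $-2$ to $\min(0,1-\langle u_a,z\rangle)$. At a vertex, each $y_a$ is at an end of its range, and $z$ is the intersection point of the tangent lines to the unit circle at two points $u_b$ and $u_{b'}$. No third tangent line passes through $z$, and $\langle u_a,z\rangle>1$ exactly when $u_a$ lies in the short arc between them. So the polytope is simple, and its vertices correspond to our list. This proves the claim.

The list is locally constant in $x$. The cones listed at a nearby point $(x',t')$ are those of the list at $(x,t)$ which contain $(t',0)$. On each cone, we use as coordinates $x$ and the coefficients of the generators. These local structures agree near the zero section, so they define a cubical structure on a neighbourhood $G$ of it.

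\emph{Step 2: regularity.} Let $x\in Y^{(k)}$, and consider a family $\cB(s(x),O)$, of dimension $l$. The set $O$ consists of coordinate vectors of $\R^m\times\R^p$. Give the remaining ones their standard metric, and divide the lengths in $\xi_x$ by $\sqrt l$. For any cone, the component of its basis in $\R^m\times\R^p$ has norm at most $\sqrt2$, and its component in $\xi_x$ has norm at most $1$. Its determinant is $|\det(u_b,u_{b'})|/l$. Hence
\begin{equation}\label{eq:cone}
J(\cB(s(x),O))\geq3^{-l}\,l^{-1}\sin(100^{-k-1})\geq6^{-l}\sin(100^{-k-1}).
\end{equation}

Now let $y$ be close to $s(x)$, and let $\cB(y,O')$ have dimension $l'\geq1$. The cubes through $y$ are among those through $s(x)$. The face through $s(x)$ has codimension $|Z|+2\leq k+2$. So, apart from at most $k+2$ of them, the directions of $O'$ form a set $O$ which is allowed at $s(x)$, with $l\leq l'+k+2$. By~(\ref{eq:cone}) and Lemma~\ref{lem:bases}(1), (2) and (4),
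$$J(\cB(y,O'))\geq\tfrac12\,6^{-l'-k-2}\sin(100^{-k-1})\geq c_0^{\,k+l'}$$
for an absolute constant $c_0$. For $l'=0$ there is nothing to prove.
\end{proof}

\subsection{Two results from topology}

Let $H_r=O(2)^r\rtimes\Sym_r$. For $r\geq5$, the commutator subgroup of $\pi_1(BH_r)=(\Z/2)^r\rtimes\Sym_r$ is perfect, and is the normal closure of the alternating group $\Alt_r$. A superscript $+$ denotes Quillen's plus construction with respect to this subgroup. Recall that $T\to T^+$ induces an isomorphism in $K$-theory, and that every map out of $T$ which kills the subgroup extends to $T^+$.

Fix $d\geq0$. The representation $(\R^2\oplus\R^d)^r$ of $H_r$, in which $\Sym_r$ permutes the summands, defines a vector bundle $V_r$ over $BH_r$. Its stable class extends uniquely to $BH_r^+$.

\begin{theorem}\label{thm:becker}
Every stable real vector bundle over a finite connected complex is the pull-back of $V_r$ under a map to $BH_r^+$, for some $r\geq5$.
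\end{theorem}

This is a reformulation of a theorem of Becker~\cite{Becker}, whose complex analogue is due to Segal~\cite{Segal1}. Put $Q=\Omega^\infty\Sigma^\infty$. Becker's theorem states that the infinite loop map $Q(BO(2))\to BO$ which extends the natural inclusion has a homotopy section. By the Barratt--Priddy--Quillen--Segal theorem and the group completion theorem~\cite{Segal2,MS,RW}, the group completion of $\coprod_rBH_r$ is
$$\Z\times BH_\infty^+\simeq Q(BO(2)_+)\simeq Q(BO(2))\times QS^0.$$
The bundles $V_r$ induce on it the infinite loop map to $\Z\times BO$ which extends $V_1$. On the factor $Q(BO(2))$, this map is Becker's, whatever the value of $d$. So $BH^+_\infty\to BO$ has a homotopy section, and a finite complex lifts to some $BH_r^+$.

The second result is Haefliger's form of the Gromov--Phillips theorem.

\begin{theorem}[\cite{Haefliger1,Haefliger2}]\label{thm:haefliger}
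Let $\Gamma$ be the groupoid of germs of a pseudogroup of local diffeomorphisms of an $N$-manifold. Its classifying space $B\Gamma$ carries a vector bundle $\nu_\Gamma$ of rank $N$ with the following properties.
\begin{enumerate}
\item An $N$-manifold with a $\Gamma$-atlas has a classifying map to $B\Gamma$, which pulls $\nu_\Gamma$ back to the tangent bundle.
\item Let $X$ be an $N$-manifold without compact component. If some map $X\to B\Gamma$ pulls $\nu_\Gamma$ back to a bundle isomorphic to $TX$, then $X$ has a smooth $\Gamma$-atlas.
\end{enumerate}
\end{theorem}

\subsection{End of the proof}

\begin{proof}[ of Theorem~\ref{thm:regular}]
We may assume that $M$ is connected. Put $q=n+2$.

\emph{Step 1: a model for $BH_r$.} Choose a finite simplicial complex $Y$ with a $q$-connected map to $BO(2)$. Proposition~\ref{prop:plane} gives $G$, $s$, $d$ and the sets $G_k$. Theorem~\ref{thm:becker}, applied to $TM$ with this value of $d$, gives $r$ and a map $M\to BH_r^+$.

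Choose a finite complex $P$ with a $q$-connected map to $B\Sym_r$, and let $\tilde P$ be its universal cover. Embed $P$ in an open unit cube, and let $E$ be the universal cover of an open regular neighbourhood of it. Let $T$ be the $q$-skeleton of $(Y^r\times\tilde P)/\Sym_r$, for the product cell structure. The map $T\to BH_r$ is $q$-connected, and hence so is $T^+\to BH_r^+$. We thus obtain a map
\begin{equation}\label{eq:lift}
M\to T^+
\end{equation}
which pulls $V_r$ back to the stable class of $TM$.

The group $\Sym_r$ acts freely on $G^r\times E$ and preserves the product cubical structure. Consider the open subset of the quotient
$$X_0=\Big(\bigcup_{k_1+\dots+k_r\leq q}G_{k_1}\times\dots\times G_{k_r}\times E\Big)\Big/\Sym_r,$$
and let $N>n$ be its dimension. It is $(c_0^q,c_0)$-regular. The essential point is that these constants depend neither on $r$ nor on $N$. The map $s$ induces a map $T\to X_0$, which pulls $TX_0$ back to the sum of $V_r$ and a trivial bundle.

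\emph{Step 2: killing the alternating group.} Glue three unit squares around a vertex, and let $\Delta$ be the open disc of radius $1/2$ about it. We give $\Delta$ a smooth structure in which the three pieces are smoothly embedded, and which is the flat one outside a smaller disc. To do so, send each quadrant to a sector of angle $2\pi/3$. Use the linear map near the vertex, the map $(\varrho,\theta)\mapsto(\varrho,4\theta/3)$ away from it, and interpolate in polar coordinates, slowly in $\log\varrho$. This model is fixed once and for all. So $\Delta\times\R^{N-2}$ is $(a_0,c_0)$-regular for an absolute constant $a_0\in(0,1]$.

Let $\Gamma$ be the groupoid of germs of diffeomorphisms of
$$X_0\ \sqcup\ (\Delta\times\R^{N-2})\ \sqcup\ \R^N$$
which preserve the cubical structure, $\R^N$ having its standard tiling. A $\Gamma$-atlas on a manifold gives an $(a_0c_0^q,c_0)$-regular cubical structure.

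Let $\Lambda$ be the symmetry group of the standard tiling. If a manifold is locally isomorphic to $\R^N$, its classifying map factors through $B\Lambda\to B\Gamma$ by its holonomy. A large circle of $\Delta$ lies in the flat part, and its holonomy is a quarter turn. Since this circle bounds in $\Delta$, the homomorphism $\Lambda\to\pi_1(B\Gamma)$ kills this quarter turn and its conjugates. In particular it kills the rotations
$$R_{ij}:\ e_i\mapsto e_j,\quad e_j\mapsto-e_i.$$
Now $R_{12}R_{23}$ is the cyclic permutation of $e_1,e_2,e_3$. So all the even permutations of the coordinates are killed.

Choose a vertex $*$ of $Y$, and a point $g\in G_0$ close to $s(*)$ and interior to a cube. Up to homotopy, the subgroup $\Sym_r$ of $\pi_1(T)$ is carried in $X_0$ by $(\{g\}^r\times\tilde P)/\Sym_r$. Near this set, $X_0$ is locally isomorphic to $\R^N$, and the holonomy permutes $r$ blocks of coordinates. Thus $\Alt_r$ acts by even permutations, and dies in $\pi_1(B\Gamma)$. It follows that the composition $T\to X_0\to B\Gamma$ extends to a map
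$$T^+\to B\Gamma.$$
The pull-back of $\nu_\Gamma$ is stably $V_r$ over $T$, hence also over $T^+$.

\emph{Step 3: conclusion.} Composing with~(\ref{eq:lift}), we get a map $M\to B\Gamma$ which pulls $\nu_\Gamma$ back to a bundle stably isomorphic to $TM$. Since $N>n$, this bundle is isomorphic to $TM\oplus\R^{N-n}$. By Theorem~\ref{thm:haefliger}, the manifold $M\times\R^{N-n}$ has an $(a_0c_0^q,c_0)$-regular cubical structure. By \S\ref{sec:structures}, some cubulation with the same constants covers $M\times\{0\}$.

Suppose that a regular cubulation in $M\times\R^j$ covers a slice $M\times\{y\}$, with $j\geq1$. It covers the nearby slices too. By Sard's theorem, we may move $y$ so that its last coordinate is a regular value of the last coordinate function on every face. Proposition~\ref{prop:slice} then gives a regular cubulation in $M\times\R^{j-1}$ which covers a slice, with an arbitrarily small loss in the first constant. After $N-n$ steps, we obtain a $(\frac12a_0c_0^{n+2},c_0)$-regular cubulation of $M$. The theorem follows, with $c_2=\frac12a_0c_0^3$.
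\end{proof}

\end{document}
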